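\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}

\title{Intersecting butterfly-free families: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerbner, Methuku and Tompkins determined the largest intersecting butterfly-free families of subsets of an $n$-element set for $n\ge 17$. We give a short, self-contained proof of their theorem, including the cases of equality. It consists of one average over cyclic permutations and relies on no other extremal theorem. The argument works for all $n\ge 11$, and it only requires that the poset $Y$ and its dual be forbidden.
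\end{abstract}

\section{Introduction}

Throughout, $[n]=\{1,\dots,n\}$ and $m=\lfloor n/2\rfloor$. We write $2^{[n]}$ for the family of all subsets of $[n]$ and $\binom{[n]}{k}$ for the family of those of size $k$. The symbol $\subset$ means proper inclusion. Given a poset $P$, a family $\F\subseteq 2^{[n]}$ is \emph{$P$-free} if no injection $\phi:P\to\F$ satisfies $\phi(u)\subset\phi(v)$ whenever $u<v$. A family with no chain of two sets is an \emph{antichain}, and one with no chain of three sets is \emph{$2$-Sperner}.

Three posets on $\{u,v,y,z\}$ will concern us: the \emph{butterfly} $B$, given by $u,v<y,z$; the poset $Y$, given by $u<v<y,z$; and its dual $Y'$, given by $u,v<y<z$. The extremal problem for the butterfly was solved by De Bonis, Katona and Swanepoel.

\begin{theorem}[De Bonis, Katona, Swanepoel \cite{DKS}]
\label{thm:DKS}
For $n\ge 3$, a $B$-free family in $2^{[n]}$ has at most $\binom{n}{m}+\binom{n}{m+1}$ members.
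\end{theorem}

Now require also that $\F$ be \emph{intersecting}, meaning that $F\cap G\neq\varnothing$ for all $F,G\in\F$. The best construction then depends on the parity of $n$. For odd $n$ put
\[
\h_0=\binom{[n]}{m+1}\cup\binom{[n]}{m+2},
\]
and for even $n$ and $x\in[n]$ put
\[
\h_x=\left\{F\in\binom{[n]}{m}:x\in F\right\}\cup\binom{[n]}{m+1}\cup\left\{F\in\binom{[n]}{m+2}:x\notin F\right\}.
\]
These families are intersecting, since two members either both contain $x$ or have sizes adding up to more than $n$. Comparable members always differ by one element, so the families are also $2$-Sperner and $B$-free. As in \cite{GMT}, their size is denoted by
\[
\Sigma_I(n,2)=
\begin{cases}
\binom{n}{m+1}+\binom{n}{m+2}, & \text{if } n=2m+1,\\[3pt]
\binom{n-1}{m-1}+\binom{n}{m+1}+\binom{n-1}{m+2}, & \text{if } n=2m.
\end{cases}
\]

Milner \cite{Milner} found the maximum size of an intersecting antichain, and Frankl \cite{Frankl90} extended this to families with no chain of a given length. Other proofs are in \cite{Gerbner,GMT}; see \cite{BLP} for the history. For chains of three sets the result reads as follows.

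\begin{theorem}[Frankl \cite{Frankl90}]
\label{thm:Frankl}
An intersecting $2$-Sperner family in $2^{[n]}$ has at most $\Sigma_I(n,2)$ members.
\end{theorem}

Gerbner, Methuku and Tompkins showed that the butterfly gives the same answer.

\begin{theorem}[Gerbner, Methuku, Tompkins \cite{GMT}]
\label{thm:GMT}
For $n\ge 17$, an intersecting $B$-free family in $2^{[n]}$ has at most $\Sigma_I(n,2)$ members. The extremal families are $\h_0$ for odd $n$, and the families $\h_x$ for even $n$.
\end{theorem}

Their proof, the only one we know of, has several layers. It needs a weighted version of Theorem~\ref{thm:Frankl} on the cycle, together with the cases of equality both on the cycle and in $2^{[n]}$. Sets of size $1$, $n-1$ and $n$ are excluded by means of Theorem~\ref{thm:DKS} and a bound of Katona and Tarj\'an~\cite{KT}. What remains is divided into cases by the number of isolated intervals on a cycle.

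We prove the following statement directly. Both $Y$ and $Y'$ contain $B$, so it implies Theorem~\ref{thm:GMT}.

\begin{theorem}
\label{thm:main}
Let $n\ge 11$, and let $\F\subseteq 2^{[n]}$ be intersecting, $Y$-free and $Y'$-free. Then
\[
\abs{\F}\le\Sigma_I(n,2).
\]
The bound is attained exactly by the following families:
\begin{itemize}
\item $\h_0$, when $n$ is odd;
\item $\h_x$ with $x\in[n]$, when $n$ is even.
\end{itemize}
\end{theorem}

\begin{note}
Every $2$-Sperner family is $Y$-free and $Y'$-free, so for $n\ge 11$ Theorem~\ref{thm:Frankl} is also a consequence. We do not claim that $11$ is best possible, but some restriction on $n$ is needed: for $n=4$ the family $\binom{[3]}{2}\cup\binom{[4]}{3}$ attains the bound as well.
\end{note}

Like \cite{GMT}, we use Katona's cycle method \cite{Katona}. From \cite{GMT} we also take the pairing of intervals with their complements, and the idea that a set in the middle of a chain can be paid for on the cycles where it is isolated. Adding one count for minimal sets to another for maximal sets, which uses only the absence of $Y$ and $Y'$, goes back to \cite{DKS} (see also \cite{MT}).

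Two changes make the proof short. First, we record a containment between intervals only when their first elements are equal or adjacent. Sets of size $1$ and $n-1$ then need no separate treatment. (A similar relaxation, with equal first elements only, appears in \cite{BLP}.) Second, we cut the usual weight $\binom{n}{\abs{F}}$ at the height $\binom{n}{m+2}$. The part above the cut is controlled by complementation, and the part below it by an unweighted count of intervals. This makes the $2$-Sperner theorem unnecessary.

Section~\ref{sec:cycle} sets up the cycle method and contains two elementary lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\section{Cycle method}
\label{sec:cycle}

Each of the $(n-1)!$ ways to list $[n]$ clockwise around a circle is a \emph{cyclic permutation}. An \emph{interval} along a cyclic permutation $\sigma$ is a set of consecutive elements other than $\varnothing$ and $[n]$. Thus an interval has a well-defined first element, and its complement is again an interval. Let $\LL_r^\sigma$ consist of the $n$ intervals of size $r$, and let $\F^\sigma$ consist of the members of $\F$ that are intervals along $\sigma$.

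We write $\E$ for the average over all $\sigma$. A set of size $k$, where $0<k<n$, is an interval with probability $k!(n-k)!/(n-1)!=n/\binom{n}{k}$. Hence, if $\varnothing,[n]\notin\F$, then
\begin{equation}
\label{eq:average}
n\abs{\F}=\E\sum_{F\in\F^\sigma}\binom{n}{\abs{F}}.
\end{equation}

\begin{definition}[Local antichain]
For intervals $F$ and $G$ along $\sigma$, write $F\prec G$ if $F\subset G$ and $F$ starts at the first or second element of $G$. A \emph{local antichain} is a family of intervals containing no pair $F\prec G$.
\end{definition}

For ordinary antichains the next two lemmas are familiar; compare \cite[Section 2]{GMT} and \cite[Lemma 1.5]{Frankl21}.

\begin{lemma}
\label{lem:level}
An intersecting local antichain $\A$ along $\sigma$ has at most $n$ members. If it has exactly $n$, then $\A=\LL_r^\sigma$ for some $r\ge m+1$.
\end{lemma}

\begin{proof}
Number the positions on the circle modulo $n$. At most one member of $\A$ starts at position $i$; call it $A_i$ if it exists. This gives $\abs{\A}\le n$. Whenever $A_i$ and $A_{i+1}$ both exist,
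\begin{equation}
\label{eq:monotone}
\abs{A_i}\le\abs{A_{i+1}},
\end{equation}
since otherwise $A_{i+1}\prec A_i$. So if all $n$ positions are used, then all members have the same size $r$. Finally, $\LL_r^\sigma$ contains two disjoint intervals when $r\le m$.
\end{proof}

\begin{lemma}
\label{lem:even}
Let $n=2m\ge 4$, and let $\A$ be an intersecting antichain of intervals along $\sigma$.
\begin{itemize}
\item[(i)] At most $m$ members of $\A$ have size at most $m$.
\item[(ii)] If $\abs{\A}=n-1$, then every member has size at least $m$, and those of size $m$ start at consecutive positions.
\end{itemize}
\end{lemma}

\begin{proof}
Intervals of size at most $m$ starting at the opposite positions $i$ and $i+m$ are disjoint, which gives (i). For (ii), let $0$ be the unused position. Then
\[
\abs{A_1}\le\dots\le\abs{A_{n-1}}\le\abs{A_1}+1,
\]
by \eqref{eq:monotone} and because $A_{n-1}$ does not contain $A_1$. By (i) we have $\abs{A_{n-1}}\ge m+1$. Hence $\abs{A_1}\ge m$, and the members of size $m$ form an initial segment of $A_1,\dots,A_{n-1}$.
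\end{proof}

\section{Intersecting $B$-free families}
\label{sec:main}

Let $n$ and $\F$ be as in Theorem~\ref{thm:main}. Since $\F$ is intersecting, $\varnothing\notin\F$. Until the last paragraph of the section we also assume that $[n]\notin\F$. A member of $\F$ that is neither minimal nor maximal is a \emph{middle set}. Forbidding $Y$ and $Y'$ says precisely that each middle set has exactly one proper subset and exactly one proper superset in $\F$.

Every cyclic permutation $\sigma$ gives two intersecting local antichains,
\begin{align*}
\D_\sigma&=\{F\in\F^\sigma:\text{there is no }G\in\F^\sigma\text{ with }G\prec F\},\\
\U_\sigma&=\{F\in\F^\sigma:\text{there is no }G\in\F^\sigma\text{ with }F\prec G\}.
\end{align*}
All inclusion-minimal members of $\F^\sigma$ lie in $\D_\sigma$, and all inclusion-maximal ones lie in $\U_\sigma$. Give $F\in\F^\sigma$ the \emph{score} $0$, $1$ or $\frac32$ according as it lies in neither, exactly one, or both of these families. By Lemma~\ref{lem:level}, the total score $S_\sigma$ satisfies
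\begin{equation}
\label{eq:score}
S_\sigma=\tfrac12\bigl(\abs{\D_\sigma}+\abs{\U_\sigma}+\abs{\D_\sigma\cup\U_\sigma}\bigr)\le\abs{\D_\sigma}+\abs{\U_\sigma}\le 2n.
\end{equation}
Let $s(F)$ be the average score of $F$ over the cyclic permutations along which it is an interval, and put
\[
b=\binom{n}{m+2}.
\]
We first show that the score pays for the part of the weight below $b$.

\begin{lemma}
\label{lem:set}
Every $F\in\F$ satisfies
\[
\min\left\{\binom{n}{\abs{F}},\,b\right\}\le b\,s(F).
\]
If equality holds, then $F$ is not a middle set, $\abs{F}\le m+2$, and $F\notin\D_\sigma\cap\U_\sigma$ for every $\sigma$.
\end{lemma}

\begin{proof}
A minimal or maximal member of $\F$ scores at least $1$ whenever it is an interval. For such a set the inequality holds, and equality requires that the score always be $1$ and that $\binom{n}{\abs{F}}\ge b$.

It remains to prove strict inequality for a middle set $F$. Let $A\subset F\subset C$ be the unique chain of three members with $F$ in the middle, and let $k=\abs{F}$, so that $2\le k\le n-2$. Given that $F$ is an interval, the clockwise orders of $F$ and of $[n]\setminus F$ are uniform and independent. We have $F\notin\D_\sigma$ exactly when $A$ fills the block of $\abs{A}$ positions starting at the first or at the second position of $F$. We have $F\notin\U_\sigma$ exactly when the $c=\abs{C}-k$ elements of $C\setminus F$ fill either the first $c$ positions of $[n]\setminus F$, or its first $c-1$ positions and its last one. Since $0<\abs{A}<k$ and $0<c<n-k$, these two independent events have probabilities
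\[
\alpha=\frac{2}{\binom{k}{\abs{A}}}\le\frac{2}{k}
\qquad\text{and}\qquad
\beta=\frac{2}{\binom{n-k}{c}}\le\frac{2}{n-k}.
\]
Therefore
\[
s(F)=(1-\alpha)+(1-\beta)-\frac{(1-\alpha)(1-\beta)}{2}
=\frac32-\frac{\alpha+\beta+\alpha\beta}{2}
\ge\frac32-\frac{n+2}{k(n-k)}.
\]
Recall that $n\ge 11$. If $4\le k\le n-4$, then $k(n-k)\ge 4(n-4)>2(n+2)$, so $s(F)>1$. For the other values of $k$ we have $k(n-k)\ge 2(n-2)>n+2$, so $s(F)>\frac12$, while $\binom{n}{k}\le\binom{n}{3}\le\frac12\binom{n}{4}\le\frac{b}{2}$.
\end{proof}

Call a set $F$ \emph{central} if $\binom{n}{\abs{F}}>b$. The central sizes are $m$ and $m+1$ for odd $n$, and $m-1$, $m$ and $m+1$ for even $n$. The weight of $\F^\sigma$ above the cut is
\[
X_\sigma=\sum_{\substack{F\in\F^\sigma\\ F\text{ central}}}\left(\binom{n}{\abs{F}}-b\right).
\]

\begin{lemma}
\label{lem:cycle}
Every cyclic permutation $\sigma$ satisfies
\[
X_\sigma+bS_\sigma\le n\Sigma_I(n,2).
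\]
If equality holds, then:
\begin{itemize}
\item for odd $n$, $\abs{\D_\sigma}=\abs{\U_\sigma}=n$;
\item for even $n$, $\abs{\D_\sigma}=n-1$, and $\F^\sigma$ meets every complementary pair of central intervals.
\end{itemize}
\end{lemma}

\begin{proof}
The family $\F^\sigma$ has at most one member in each complementary pair. For odd $n$ there are $n$ pairs of central intervals, so $X_\sigma\le n\binom{n}{m+1}-nb=n\Sigma_I(n,2)-2nb$, and \eqref{eq:score} finishes the proof.

Let $n=2m$. Now there are $m$ pairs with sizes $m,m$ and $n$ pairs with sizes $m-1,m+1$. Since $n\Sigma_I(n,2)=m\binom{n}{m}+n\binom{n}{m+1}+(m-2)b$, we get
\begin{equation}
\label{eq:excess}
X_\sigma\le m\left(\binom{n}{m}-b\right)+n\left(\binom{n}{m+1}-b\right)=n\Sigma_I(n,2)-(2n-2)b.
\end{equation}
Each pair that $\F^\sigma$ misses lowers this bound by at least $\binom{n}{m+1}-b=\frac{3b}{m-1}$. If $\F^\sigma$ has at most $n$ central members, then it misses at least $m$ pairs. The bound drops by more than $2b$, and $S_\sigma\le 2n$ gives the lemma with strict inequality.

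So suppose that $\F^\sigma$ has more than $n$ central members. Then its smallest member, which lies in $\D_\sigma$, has size at most $m$, and Lemma~\ref{lem:level} gives $\abs{\D_\sigma}\le n-1$. If also $\abs{\U_\sigma}\le n-1$, then \eqref{eq:score} and \eqref{eq:excess} give both the inequality and the conditions for equality.

Otherwise $\U_\sigma=\LL_r^\sigma$ with $r\ge m+1$. The largest members of $\F^\sigma$ lie in $\U_\sigma$, so every interval of $\F^\sigma\setminus\U_\sigma$ has size less than $r$ and is contained in two members of $\U_\sigma$. As $\F$ is $Y$-free, $\F^\sigma\setminus\U_\sigma$ is an antichain. Having at most $n$ members, it cannot include all central members of $\F^\sigma$, so $r=m+1$. By Lemma~\ref{lem:even}(i) it then has at most $m$ members. Hence $S_\sigma\le\frac12\bigl(n+n+(n+m)\bigr)=2n-\frac m2<2n-2$, and \eqref{eq:excess} gives strict inequality.
\end{proof}

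The theorem follows by combining these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:average}, Lemma~\ref{lem:set} and Lemma~\ref{lem:cycle},
\[
n\abs{\F}\le\E\Bigl(X_\sigma+b\sum_{F\in\F^\sigma}s(F)\Bigr)=\E\bigl(X_\sigma+bS_\sigma\bigr)\le n\Sigma_I(n,2).
\]
This is the required bound. Suppose that it is attained. Then Lemma~\ref{lem:set} is tight for every $F$, and Lemma~\ref{lem:cycle} is tight for every $\sigma$. In particular, $\F$ has no middle set and no set of size greater than $m+2$, and $\D_\sigma$ and $\U_\sigma$ are always disjoint.

If $n$ is odd, then by Lemma~\ref{lem:level} the families $\D_\sigma$ and $\U_\sigma$ are the two levels $\LL_{m+1}^\sigma$ and $\LL_{m+2}^\sigma$. This holds for every $\sigma$, so $\F\supseteq\h_0$, and the two families have the same size.

Let $n$ be even. No member of $\D_\sigma$ properly contains a member of $\F$, for it would then be maximal in $\F$ and lie in $\U_\sigma$ too. Thus $\D_\sigma$ is an antichain of size $n-1$, and Lemma~\ref{lem:even}(ii) applies to it for every $\sigma$. It follows that $\F$ has no set of size less than $m$. Since $\F$ meets every complementary pair of central sets, it contains all $(m+1)$-sets, and along every $\sigma$ it has exactly $m$ intervals of size $m$. These lie in $\D_\sigma$, so they start at $m$ consecutive positions. We call them the \emph{run} of $\sigma$.

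We now adapt the standard argument for uniqueness in the cycle proof of the Erd\H{o}s--Ko--Rado theorem. Along some cyclic permutation, let $K\notin\F$ be the $m$-interval just before the run, and let $x$ be the element following $K$. The set $M=K\cup\{x\}\in\F$ contains the first interval of the run, so it is maximal in $\F$. Given any $m$-set $G$ containing $x$, let $\tau$ be a cyclic permutation that lists the blocks
\[
K\setminus G,\qquad K\cap G,\qquad \{x\},\qquad G\setminus M,\qquad [n]\setminus(G\cup M)
\]
in this order. Then $K$, $M$ and $G$ are intervals along $\tau$. Since $M\in\U_\tau$, we have $M\notin\D_\tau$, so one of the two $m$-intervals inside $M$ belongs to $\F$. It is not $K$, so it is the one ending at $x$. The run of $\tau$ therefore begins with this interval and consists of the $m$-intervals containing $x$. In particular $G\in\F$.

So $\F$ contains every $m$-set containing $x$, and hence none of their complements. It has no $(m+2)$-set containing $x$, as such a set would be the top of a chain of three members. Thus $\F\subseteq\h_x$, and again the two families have the same size.

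Finally we remove the assumption $[n]\notin\F$, by a variant of an exchange due to Gerbner and recorded in \cite{DKS}. Suppose that $[n]\in\F$ and $\abs{\F}\ge\Sigma_I(n,2)$. Then $\abs{\F}>2n+1$, so some element $i$ is avoided by at least three members. It follows that $\{i\}\notin\F$. Also $T=[n]\setminus\{i\}$ is not in $\F$, since it would be a middle set with two proper subsets in $\F$. Replace $[n]$ by $T$. The new family is intersecting because $\{i\}\notin\F$. It is $Y$-free and $Y'$-free, because $T$ is maximal in it and could be exchanged for $[n]$ in any copy of either poset. It has at least $\Sigma_I(n,2)$ members, omits $[n]$, and contains a set of size $n-1>m+2$. This contradicts what we have just proved.
\end{proof}

\end{document}
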